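\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\begin{document}

\title{Complete Devil's Staircases in Frenkel-Kontorova Lattices of Any Dimension with Infinitely Many Sub-wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact ground state energy of Frenkel-Kontorova models on $\Z^D$ with ferromagnetic harmonic couplings and a piecewise parabolic potential having $d\le\infty$ kinks per period. For any summable kink strengths and almost all kink positions, the devil's staircase is complete. This answers the $d\to\infty$ question of Kao, Lee and Tzeng, in every lattice dimension. The mean volume of each plateau is obtained explicitly. For couplings of finite range and rapidly decreasing strengths, completeness holds for all kink positions. For such couplings and an arbitrary $C^2$ potential, the tensions that produce an incommensurate ground state with a phonon gap have Hausdorff dimension at most $D-1$.
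\end{abstract}
\maketitle

An elastic array of atoms on a crystalline substrate has to reconcile its own spacing with the period of the substrate. If the substrate is strong, the mean spacing follows an applied tension in steps, and one wants to know whether the commensurate steps leave any room for incommensurate states \cite{bak}. The usual setting for this question is the Frenkel-Kontorova (FK) model, which we take on the lattice $\Z^D$:
\begin{equation}
H=\sum_{n\in\Z^D}\Bigl[\frac14\sum_kK_k(u_{n+k}-u_n)^2+\lambda V(u_n)-\sum_{\mu=1}^D\sigma_\mu(u_{n+\hat\mu}-u_n)\Bigr].
\label{ham}
\end{equation}
Here $u_n$ is real, $V$ has period one, $\lambda>0$, and $\sigma\in\R^D$ is the tension. We assume that $K_k=K_{-k}\ge0$, that $K_0=0$, and that the stiffness matrix $A=\frac12\sum_kK_k\,kk^{T}$ is finite and positive definite. The familiar chain has $D=1$ and $K_{\pm1}=1$.

A configuration has winding vector $\omega$ if $u_n-n\cdot\omega$ is bounded. Its energy per atom is the lower limit of the mean of the first two terms of Eq.~(\ref{ham}) over large cubes centered at the origin. Let $\beta(\omega)$ be the infimum of this energy at given $\omega$. A tension $\sigma$ selects those $\omega$ that minimize the enthalpy $\beta(\omega)-\sigma\cdot\omega$, and a ground state is a configuration attaining $\beta$ at such an $\omega$. The tensions that select $\omega$ form its plateau. Adding $z\in\Z^D$ to $\omega$ translates the plateau by $Az$. We call $\sigma$ \emph{locked} if it selects only points of $\Q^D$. The staircase is \emph{complete} if Lebesgue almost every $\sigma$ is locked.

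As in the theory of Aubry and Percival \cite{ald,percival}, a hull function is a measurable $f$ with $f(\theta)-\theta$ bounded and of period one. It generates the configurations $u_n=f(n\cdot\omega+\theta)$. Averaging their energies over $\theta$ and using Fatou's lemma gives
\begin{equation}
\beta(\omega)\le{\cal P}_\omega(f)\equiv\int_0^1\Bigl[\frac14\sum_kK_k\bigl(f(\theta+k\cdot\omega)-f(\theta)\bigr)^2+\lambda V(f(\theta))\Bigr]d\theta .
\label{perc}
\end{equation}

Aubry solved the chain with one parabola per period and showed that its staircase is complete \cite{aubry}. The chain with $d$ parabolas was solved by Griffiths, Schellnhuber and Urbschat \cite{gsu} and by Kao, Lee and Tzeng \cite{klt}. Special cases appear in Vallet's thesis \cite{vallet}, which we know only at second hand and which, as we recall, also treats two-dimensional structures. Kao, Lee and Tzeng fix the spacings of the wells and vary the tension and the well depths. They check completeness for $d=2$ by adding up areas, describe the analogous picture for finite $d$, and ask whether it survives as $d\to\infty$.

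For smooth potentials, Shi and Xue recently proved Aubry's conjecture that the staircase of a twist map is complete when its minimizing orbits are uniformly hyperbolic, with an exceptional set of dimension zero \cite{sx}. Their theorem concerns one space dimension, and they expect an extension to the higher-dimensional variational problems of Moser and Bangert. On lattices with $D>1$, Senn has studied the corners of $\beta$ \cite{senn}, but we know of no general theorem saying that the plateaus fill the space of tensions.

In this paper we establish completeness for $d=\infty$ and every $D$. The minimization is turned into a problem on a graph whose vertices are the kinks, and commensurability comes from cycles in this graph. The probability of a given system of cycles can be computed exactly, and it is controlled by the kinks on those cycles alone. This is what allows the limit $d\to\infty$. We then use the solvable potentials as approximants to obtain the lattice version of the theorem of Shi and Xue.

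Write $\{x\}=x-\lfloor x\rfloor$. The solvable potentials are
\begin{equation}
V(u)=\frac12\sum_{i=1}^{d}\ell_i\Bigl(\{u-p_i\}-\frac12\Bigr)^2,\qquad \ell_i>0,\quad\sum_i\ell_i=1,\quad d\le\infty .
\label{pot}
\end{equation}
Thus $V''=1$ except at the kinks $p_i\in[0,1)$, where $V'$ drops by $\ell_i$. For finite $d$ this is the potential of Ref.~\cite{klt} up to a constant. The $\ell_i$ are the well spacings $\Delta b_i$, and moving the kinks amounts to changing the well depths. For $d=\infty$ the kinks may be dense. We write $\bar x=\sum_i\ell_ix_i$ and $\Var x=\sum_i\ell_i(x_i-\bar x)^2$.

Let $({\cal L}u)_n=\sum_kK_k(u_n-u_{n+k})$ and $\kappa=\sum_kK_k$. The operator $\lambda(\lambda+{\cal L})^{-1}$ is convolution with
\begin{equation}
G=\frac{\lambda}{\lambda+\kappa}\sum_{m\ge0}\frac{K^{*m}}{(\lambda+\kappa)^m}.
\end{equation}
This is an even probability distribution with covariance $2A/\lambda$. It is positive on a sublattice of rank $D$, and it decays exponentially if $K$ has finite range.

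To compute $\beta$, take integers $m_i(n)$ and put $x_i(n)=m_i(n)+p_i$ and $b_n=\bar x(n)+\frac12$. Then
\begin{equation}
V(u_n)\le\frac12\sum_i\ell_i\Bigl(u_n-x_i(n)-\frac12\Bigr)^2=\frac12(u_n-b_n)^2+\frac12\Var x(n),
\label{s1}
\end{equation}
with equality for $m_i(n)=\lfloor u_n-p_i\rfloor$. Let $\langle\cdot\rangle$ be a translation invariant average over $n$, and suppose that $u$ and $b$ have winding vector $\omega$. Completing the square in the bounded part of $u$ gives
\begin{equation}
\frac14\sum_kK_k\langle(u_{n+k}-u_n)^2\rangle+\frac\lambda2\langle(u_n-b_n)^2\rangle\ge\frac\lambda4\sum_kG_k\langle(b_{n+k}-b_n)^2\rangle ,
\label{s2}
\end{equation}
with equality for $u=G*b$. The linear part $n\cdot\omega$ contributes $\frac12\omega\cdot A\omega$ to both sides. Next,
\begin{equation}
(b_{n+k}-b_n)^2+\Var x(n+k)+\Var x(n)=\sum_{i,j}\ell_i\ell_j\bigl(x_j(n+k)-x_i(n)\bigr)^2 .
\end{equation}
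Put $\phi_i=\langle m_i(n)-n\cdot\omega\rangle$ and $\Psi(t)=\frac12\{t\}(1-\{t\})$. The integer $m_j(n+k)-m_i(n)$ has mean $t=k\cdot\omega+\phi_j-\phi_i$. Its variance is therefore at least $2\Psi(t)$, with equality if it takes only two consecutive values.

Given any configuration, choose $m_i(n)=\lfloor u_n-p_i\rfloor$. Average along a sequence of cubes on which the energy tends to its lower limit and the countably many averages involved converge. The energy per atom is then at least
\begin{equation}
E(\omega,\phi)=\frac12\omega\cdot A\omega+\frac\lambda2\Var(\phi+p)+\frac\lambda2\sum_{i,j,k}\ell_i\ell_jG_k\,\Psi(k\cdot\omega+\phi_j-\phi_i).
\label{energy}
\end{equation}
Conversely, given $\phi$ with $\sum_i\ell_i\phi_i^2<\infty$, take $m_i(n)=\lfloor n\cdot\omega+\theta+\phi_i\rfloor$ and $u=G*b$, and average over $\theta$. Both Eq.~(\ref{s2}) and the variance bound become equalities. The corresponding hull function,
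\begin{equation}
f(\theta)=\sum_{k,i}G_k\ell_i\Bigl(\lfloor\theta+k\cdot\omega+\phi_i\rfloor+p_i+\frac12\Bigr),
\label{hull}
\end{equation}
thus has ${\cal P}_\omega(f)\le E(\omega,\phi)$. We conclude that
\begin{equation}
\beta(\omega)=\min_\phi E(\omega,\phi).
\label{exact}
\end{equation}
The $\phi$ of any ground state is a minimizer, and for $p_i<p_j$ the difference $\phi_i-\phi_j$ is the fraction of atoms with $\{u_n\}\in[p_i,p_j)$. For the chain with finite $d$, Eqs.~(\ref{energy})--(\ref{exact}) are a form of the solution in Refs.~\cite{gsu,klt}.

Now regard a triple $e=(i,j,k)\ne(i,i,0)$ with $G_k>0$ as an edge from $i$ to $j$ with span $k_e=k$. The triple $(j,i,-k)$ is the same edge reversed, and we fix one orientation of each edge. Let $y=(\omega,\phi)$, where $\phi$ is taken modulo constants, and set
\begin{equation}
a_e\cdot y=k\cdot\omega+\phi_j-\phi_i,\qquad w_e=\lambda\ell_i\ell_jG_k,\qquad \xi_i=-\lambda\ell_i(p_i-\bar p).
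\end{equation}
Then
\begin{equation}
E=F(y)-\xi\cdot\phi+\frac\lambda2\Var p,\qquad F(y)=\sum_ew_e\Bigl[\frac12(a_e\cdot y)^2+\Psi(a_e\cdot y)\Bigr].
\label{graph}
\end{equation}
The function $\frac12t^2+\Psi(t)$ is convex and piecewise linear, and its slope jumps by one at each integer. So $E$ is convex. It is also continuous and coercive in the norm $(\Var\phi)^{1/2}$, which shows that the minimum in Eq.~(\ref{exact}) is attained. The loops $(1,1,k)$ contribute a function of $\omega$ alone, with a corner on every hyperplane $k\cdot\omega\in\Z$ for which $G_k>0$. These hyperplanes cut across every segment. Hence $\beta$ is strictly convex, and each $\sigma$ selects a single $\omega$.

Our results on the phase diagram are the following.
\begin{description}
\item[i.)] Let $V$ be given by Eq.~(\ref{pot}). Let the $p_i$ be independent, with probability densities bounded by numbers $B_i$ such that $\sum_iB_i\ell_i<\infty$. Then with probability one the staircase is complete. Also with probability one, in every ground state with $\omega\in q^{-1}\Z^D$, $q$ a positive integer, the fraction of atoms between any two kinks is a multiple of $1/q$.

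\item[ii.)] If the $p_i$ are independent and uniform, the mean volume of every rational plateau is given by Eqs.~(\ref{W}) and (\ref{vol}) below.

\item[iii.)] Let $K$ have finite range, and let $V$ be given by Eq.~(\ref{pot}) with $\sum_{i>N}\ell_i=O(N^{-s})$ for some $s>2D$. Then for \emph{every} choice of the $p_i$, the Hausdorff dimension of the set of unlocked tensions lies between $D-1$ and
\[
D-1+\frac{D+1}{s+1-D}<D .
\]
It equals $D-1$ if $d$ is finite or the $\ell_i$ decrease faster than any power.

\item[iv.)] Let $K$ have finite range, and let $V$ be any $C^2$ function of period one. Say that $\omega$ has a \emph{phonon gap} if there are $g>0$ and a nondecreasing, right-continuous hull function $f$ with ${\cal P}_\omega(f)=\beta(\omega)$ such that ${\cal L}+\lambda V''(u_n)\ge g$ on square-summable sequences, for all $u_n=f(n\cdot\omega+\theta)$. The tensions that select some $\omega\notin\Q^D$ with a phonon gap form a set of Hausdorff dimension at most $D-1$.
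\end{description}
For uniform $p_i$, statement (i) places no condition on the $\ell_i$. One can also always take $B_i\to\infty$, so that the weak kinks are confined to ever shorter intervals. If $\sum_i\sqrt{\ell_i}<\infty$, disjoint intervals with lengths proportional to $\sqrt{\ell_i}$ are allowed, and the order of the wells can be prescribed.

We begin the derivation of (i) and (ii) with finite $d$. Setting one $\phi_i$ to zero makes $y$ a point of $\R^r$, with $r=D+d-1$, and the $a_e$ integer vectors. The matrix ${\cal A}=\sum_ew_ea_ea_e^T$ is the direct sum of $A$ and $\lambda(\ell_i\delta_{ij}-\ell_i\ell_j)$, with one row and column of the latter deleted. Hence
\begin{equation}
\det{\cal A}=\lambda^{d-1}\det A\,\prod_i\ell_i .
\label{det}
\end{equation}
The enthalpy is minimal at $y$ exactly when $(\sigma,\xi)$ lies in the subdifferential $\partial F(y)$. This description, with kinks joined into clusters by bonds that sit at corners, was used at fixed $\omega$ in Ref.~\cite{sugs}.

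We have $(\sigma,\xi)={\cal A}(A^{-1}\sigma,-p)$, where $p$ is taken modulo constants. Also $\partial F(y+z)=\partial F(y)+{\cal A}z$ for $z\in\Z^r$. The parameters therefore live on a torus of volume $\det{\cal A}$. Throughout we take $A^{-1}\sigma$ uniform in the unit cube and independent of $p$. If the $p_i$ are uniform, the parameters are then uniform on this torus.

To remove degeneracies, replace $\Psi(a_e\cdot y)$ by $\Psi(a_e\cdot y+\epsilon_e)$ in Eq.~(\ref{graph}). Choose the shifts with $|\epsilon_e|\le\epsilon$, and such that they and $1$ are linearly independent over $\Q$. This preserves convexity and periodicity, and changes $E$ by at most $\lambda\epsilon/4$. Call $e$ \emph{tight} at $y$ if $a_e\cdot y+\epsilon_e\in\Z$. The vectors $a_e$ of the tight edges are linearly independent, since an integer relation among them would give one among the shifts and $1$. As $\sum_ew_e|a_e|^2<\infty$, we may differentiate term by term. Thus $\partial F(y)$ is a translate of the parallelotope spanned by the tight vectors $w_ea_e$.

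Let $T$ be a set of $r$ edges with $\det a_T\ne0$, and put $w_T=\prod_{e\in T}w_e$. There are $|\det a_T|$ points $y$ modulo $\Z^r$ at which $T$ is tight. Each has a domain of stability, which we call a tile, of volume $w_T|\det a_T|$. In the interior of a tile the minimizer $y$ is unique, so different tiles have disjoint interiors. By the Cauchy-Binet formula their total volume per period is
\begin{equation}
\sum_Tw_T(\det a_T)^2=\det{\cal A}.
\label{cb}
\end{equation}
The tiles therefore fill the torus up to a null set. This is de Bruijn's multigrid construction \cite{db}. Tilings of this kind are known to give geometric proofs of matrix-tree theorems \cite{abks}, and the weights in Eq.~(\ref{cb}) form a determinantal measure of the type studied in Ref.~\cite{determ}.

If $T$ did not connect all $d$ vertices, a nonzero $\phi$ constant on its components would be annihilated by all its $a_e$. So $T$ is a spanning tree with $D$ extra edges. Each extra edge closes a cycle. Add the spans along each cycle, with signs given by the orientations, and use the sums as the rows of an integer $D\times D$ matrix $M$. Eliminating $\phi$ along the tree shows that $|\det a_T|=|\det M|$. It also shows that the points at which $T$ is tight correspond one to one with the solutions $\omega$ of
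\begin{equation}
M\omega+\epsilon'\in\Z^D,
\label{cong}
\end{equation}
where each component of $\epsilon'$ is the signed sum of the shifts along a cycle.

Deleting vertices of degree one repeatedly reduces $T$ to its \emph{core} $\Gamma$. This is a connected graph with $L+D-1$ edges on a set $S$ of $L$ vertices. All its degrees are at least two, loops counting twice, and it has the same nonsingular matrix $M$. From now on a core is any graph with these properties. Another choice of spanning tree changes $M$ by a unimodular factor, which does not matter below.

The rest of $T$ is a forest rooted in $S$. Put $\ell(S)=\sum_{i\in S}\ell_i$. By the matrix-tree theorem and $\sum_kG_k=1$, the total weight of these forests is
\[
\det\bigl[\lambda(\ell_i\delta_{ij}-\ell_i\ell_j)\bigr]_{i,j\notin S}=\lambda^{d-L}\,\ell(S)\prod_{i\notin S}\ell_i .
\]
Dividing by Eq.~(\ref{det}), we find that for uniform $p_i$ the core $\Gamma$ occurs with probability
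\begin{equation}
W(\Gamma)=\frac{w_\Gamma(\det M)^2\,\ell(S)}{\lambda^{L-1}\det A\,\prod_{i\in S}\ell_i}
=\frac{\lambda^D(\det M)^2}{\det A}\;\ell(S)\prod_{i\in S}\ell_i^{\deg i-1}\prod_{e\in\Gamma}G_{k_e}.
\label{W}
\end{equation}
Given $\Gamma$, the vector $\omega$ is uniformly distributed over the $|\det M|$ solutions of Eq.~(\ref{cong}) modulo $\Z^D$.

The weight $W(\Gamma)$ does not involve the kinks outside $S$, and in fact these need not be random. We claim that \emph{for any fixed $p_j$, $j\notin S$, the points $(A^{-1}\sigma,p_S)$ of the unit torus that are interior to a tile with core $\Gamma$ have measure at most $W(\Gamma)$.}

To see this, set $\phi_{i_0}=0$ for some $i_0\in S$ and write $y_S=(\omega,\phi_S)$. Tightness of $\Gamma$ leaves $|\det M|$ possibilities for $y_S$ modulo integer vectors. Fix a representative of each. An integer translation of $(A^{-1}\sigma,-p_S)$ translates $y$ by the same integers. So every point in question has a lift to $\R^{D+L}$ for which $y_S$ is one of the representatives. Adding $1$ to all $p_i$ with $i\in S$ leaves $y_S$ unchanged and raises $\bar p$ by $\ell(S)$. We may therefore also require $0\le\bar p<\ell(S)$.

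Now fix $y_S$ and $\bar p$. Then the $\xi_j$ with $j\notin S$ are fixed. The remaining $\phi_j$ minimize a function that no longer involves $\sigma$ or $p_S$, and their minimizer is unique because $y$ is. Hence all the parameters concerned lie in one tile. In this tile, the coefficients of the edges outside $\Gamma$ are determined by the $\xi_j$, $j\notin S$, as one sees by stripping the forest leaf by leaf. So $\sigma$ and the $\xi_i$, $i\in S\setminus\{i_0\}$, are confined to a parallelotope of volume $w_\Gamma|\det M|$. The linear map from $(A^{-1}\sigma,p_S)$ to these variables and $\bar p$ has Jacobian $\lambda^{L-1}\det A\prod_{i\in S}\ell_i$. Integrating over $\bar p$ and summing over the representatives gives the first expression in Eq.~(\ref{W}), which proves the claim.

We can now pass to $d=\infty$. The $N$th approximant keeps the first $N$ kinks, rescales their strengths to have sum one, and uses shifts bounded by $\epsilon=1/N$. If $d$ is finite we keep all kinks and only let the shifts tend to zero. The energies $\beta_N$ converge uniformly to $\beta$. Since $\beta$ is strictly convex and grows quadratically, the selected vectors $\omega_N$ converge to $\omega$ for all $\sigma$ and $p$. For large $N$ the rescaled strengths are at most $2\ell_i$. By the claim and $\deg i\ge2$, the probability that the $N$th approximant has core $\Gamma$ is then at most
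\begin{equation}
\widetilde W(\Gamma)=\frac{\lambda^D(\det M)^2}{\det A}\prod_{i\in S}(2B_i\ell_i)\prod_{e\in\Gamma}G_{k_e}.
\end{equation}

These bounds are summable over all cores. On a given set of $L$ vertices there are at most $L^{L-2}L^{2D}$ ways to choose a spanning tree and the endpoints of $D$ more edges. The rows of $M$ are combinations of the spans with coefficients $0,\pm1$. By Cauchy-Binet and Cauchy-Schwarz,
\[
(\det M)^2\le cL^D\sum_{I}\prod_{e\in I}|k_e|^2,
\]
where $I$ runs over the sets of $D$ distinct edges of $\Gamma$. Here and below $c$ denotes a positive constant that may change from line to line. Since $G$ has a finite second moment, summing over the spans gives at most $cL^{2D}$. Therefore
\begin{equation}
\sum_\Gamma\widetilde W(\Gamma)\le c\sum_{L\ge1}L^{L+4D}\,\Sigma_L,\qquad \Sigma_L=\sum_{|S|=L}\,\prod_{i\in S}(2B_i\ell_i).
\label{sum}
\end{equation}
For every $z>0$ we have $\Sigma_L\le z^{-L}\prod_i(1+2zB_i\ell_i)$. The logarithm of the product is $o(z)$ as $z\to\infty$, because $\sum_iB_i\ell_i<\infty$. Taking $z=2L$ gives $\Sigma_L\le(2L)^{-L}e^{o(L)}$, so the series converges.

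Given $\eta>0$, choose a finite family of cores outside which the sum of $\widetilde W$ is less than $\eta$. Each large approximant has its core in this family with probability at least $1-\eta$. With at least the same probability this happens for infinitely many $N$, and then a single core recurs infinitely often. Letting $N\to\infty$ in Eq.~(\ref{cong}) gives $M\omega\in\Z^D$, so $\omega\in\Q^D$. As $\eta$ is arbitrary, Fubini's theorem yields the completeness asserted in (i).

For the second assertion of (i), let $\omega\in q^{-1}\Z^D$ and let $\phi$ be a minimizer. The vectors $\phi^\theta_i=\lfloor q\phi_i+\theta\rfloor/q$, $0\le\theta<1$, have mean $\phi$. As $\theta$ varies, each $a_e\cdot y$ stays between two consecutive multiples of $1/q$, where $\frac12t^2+\Psi(t)$ is affine. So the mean of $E(\omega,\phi^\theta)$ is $E(\omega,\phi)$, and some $\phi^\theta$ is a minimizer too.

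It remains to show that the minimizer is almost surely unique. As a function of one $p_i$, $E$ is a quadratic polynomial whose leading coefficient does not depend on $\phi$. Its derivative is $\lambda\ell_i(\phi_i-\bar\phi+p_i-\bar p)$. The minimum over $\phi$ is thus a concave function plus a quadratic, and is differentiable except at countably many $p_i$. Where it is differentiable, all minimizers have the same $\phi_i-\bar\phi$. There are countably many $i$ and rational $\omega$, so (i) follows.

For uniform $p_i$, the law of $\omega_N$ modulo $\Z^D$ is given exactly by Eqs.~(\ref{cong}) and (\ref{W}), with the rescaled strengths. Equation~(\ref{sum}) lets us pass to the limit by dominated convergence. Since a period of $\sigma$ has volume $\det A$, we obtain (ii):
\begin{equation}
\E\,\mathrm{vol}\,(\text{plateau of }\omega)=\det A\sum_{\Gamma:\;M\omega\in\Z^D}\frac{W(\Gamma)}{|\det M|}.
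\label{vol}
\end{equation}

It is instructive to evaluate this for $D=1$, where a core is a single cycle with nonzero total span $\pm k$. Each cycle on $L$ vertices is represented by $2L$ ordered lists of vertices and spans. The probability of length $L$ and total span $\pm k$, with $k>0$, is therefore
\begin{equation}
\frac{\lambda\,\pi_L}{A\,L}\,k^2G^{*L}_k,\qquad
\pi_L=\sum_{i_1,\dots,i_L\ \rm distinct}\ell_{i_1}\cdots\ell_{i_L}(\ell_{i_1}+\dots+\ell_{i_L}).
\end{equation}
Here $\pi_L$ is the probability in the birthday problem: if kinks are drawn independently with weights $\ell_i$, the first repetition occurs at draw $L+1$. The plateau of an irreducible fraction with denominator $q$ has mean width
\begin{equation}
\lambda\sum_{L\ge1}\frac{\pi_L}{L}\sum_{j\ge1}jq\,G^{*L}_{jq}.
\end{equation}
For the chain, $G_k=\tanh(\chi/2)e^{-|k|\chi}$ with $2\cosh\chi=2+\lambda$. When $d=1$ we recover Aubry's width $\lambda\tanh(\chi/2)\,qe^{-q\chi}/(1-e^{-q\chi})^2$.

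The same formulas describe a different limit, in which $\ell_i=1/d$ and $d\to\infty$. The probability that $L>x\sqrt d$ then tends to $e^{-x^2/2}$. Given $L$, the central limit theorem shows that $k\sqrt{\lambda/(2AL)}$ has limiting density $\sqrt{2/\pi}\,x^2e^{-x^2/2}$ on $x>0$. So the period $k$ grows as $d^{1/4}$, and every mean width, being at most $A\,\E(1/k)$, tends to zero. The plateaus disappear in this limit, whereas for fixed summable strengths they retain full measure.

We turn to (iii) and (iv), in which nothing is random and $K$ has finite range. Let ${\cal R}_Q$ be the set of $v\in\R^D$ that satisfy $k\cdot v\in\Z$ for $D$ linearly independent $k\in\Z^D$ with $|k|_\infty\le Q$. Such a $v$ has a common denominator at most $D!\,Q^D$. If $v\ne v'$ both lie in ${\cal R}_Q$, one of the relations $k$ of $v$ has $k\cdot(v-v')\ne0$, and this number is at least $1/(D!\,Q^D)$ in modulus. So there is $\eta_Q=cQ^{-D-1}$ such that distinct points of ${\cal R}_{2Q}$ are at least $\eta_Q$ apart.

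Call $\omega$ \emph{$\gamma$-approximable} if, for every large $Q$, there is a random point $v$ taking finitely many values in ${\cal R}_Q$ with
\begin{equation}
\E\,v=\omega,\qquad \E\,\beta(v)\le\beta(\omega)+Q^{-\gamma}.
\label{appr}
\end{equation}
We claim that \emph{for $\gamma>D+1$, the tensions that select a $\gamma$-approximable $\omega\notin\Q^D$ form a set of Hausdorff dimension at most}
\begin{equation}
D-1+\frac{D+1}{\gamma-D-1}.
\label{dim}
\end{equation}

Define $\alpha_Q(\sigma)=\max_{v\in{\cal R}_Q}[\sigma\cdot v-\beta(v)]$ and $\delta_Q=3Q^{-\gamma}/\eta_Q$. Call $\sigma$ regular at level $Q$ if a single $v_Q$ attains this maximum throughout the closed ball of radius $\delta_Q$ about $\sigma$. In that case every $v\in{\cal R}_Q$ satisfies
\[
\beta(v)-\sigma\cdot v\ge\beta(v_Q)-\sigma\cdot v_Q+\delta_Q|v-v_Q| .
\]
Average this over the $v$ of Eq.~(\ref{appr}) and use the fact that $\omega$ minimizes the enthalpy. The result is $|\omega-v_Q|\le\eta_Q/3$. If $\sigma$ is also regular at level $2Q$, the separation of ${\cal R}_{2Q}$ forces $v_{2Q}=v_Q$. Regularity at all large $Q=2^j$ would thus make $\omega$ rational. The tensions in the claim are therefore irregular at infinitely many levels $2^j$.

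To cover the irregular tensions in a bounded cube, take a grid of spacing $\delta=\delta_Q$, put $h=4D\delta$, and let
\[
Y(x)=\sum_\mu\bigl[\alpha_Q(x+h\hat\mu)+\alpha_Q(x-h\hat\mu)-2\alpha_Q(x)\bigr]\ge0 .
\]
Subtract from $\alpha_Q$ an affine function supporting it at $x$. By convexity the remainder lies between $0$ and $Y(x)$ on $|\sigma-x|_1\le h$. Its subgradients on $|\sigma-x|_1\le h/2$ thus have components at most $2Y(x)/h$ in modulus. If $x$ is the grid point nearest to an irregular tension, this smaller ball contains points whose subgradients differ by at least $\eta_Q$. Hence $Y(x)\ge c\delta\eta_Q$.

On the other hand, the $\alpha_Q$ are convex and locally bounded uniformly in $Q$, so they are locally Lipschitz uniformly in $Q$. The second differences telescope along grid lines, and $\sum_xY(x)=O(\delta^{2-D})$. The irregular tensions are therefore covered by $O(\delta_Q^{1-D}/\eta_Q)$ cubes of side $\delta_Q$. The sum of $\delta_Q^{t+1-D}/\eta_Q$ over $Q=2^j$ converges when $t$ exceeds the value in Eq.~(\ref{dim}). This proves the claim.

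Approximability comes from the exact solution. Consider a potential (\ref{pot}) with at most $N$ kinks, without shifts, and let $R\ge1$. The hyperplanes $k\cdot\omega+\phi_j-\phi_i\in\Z$, for all $i,j$ and all $|k|_\infty\le R$, cut the space of $y$ into bounded polytopes. On each of them, every $\omega_\mu$ and every $\phi_j-\phi_i$ varies by at most one. Given $\omega$, take a minimizing $\phi$ and write $y$ as a convex combination of the vertices of its polytope.

At a vertex, the argument leading to Eq.~(\ref{cong}) gives $D$ independent cycles with at most $N$ edges each. So the $\omega$-component of a vertex lies in ${\cal R}_{NR}$. The terms of Eq.~(\ref{graph}) with $|k_e|_\infty\le R$ are affine on the polytope. On passing to the vertices, each other term increases on average by at most $cw_e|k_e|^2$. Since $G$ decays exponentially, we obtain a random $v\in{\cal R}_{NR}$ with
\begin{equation}
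\E\,v=\omega,\qquad\E\,\beta(v)\le\beta(\omega)+ce^{-R/c},
\label{round}
\end{equation}
where $c$ does not depend on the potential.

Now let $V$ be any continuous potential with $V''\le1$ in the sense of distributions. Choose $N$ points per period at which it is differentiable. Let $V_N$ be the lower envelope of the parabolas of unit curvature tangent to $V$ at these points and their integer translates. Then $V_N\ge V$, and up to a constant $V_N$ has the form (\ref{pot}) with at most $N$ kinks. Its energy, which we again call $\beta_N$, satisfies $\beta_N\ge\beta$. Applying Eq.~(\ref{round}) to $V_N$ gives
\begin{equation}
\E\,\beta(v)\le\beta(\omega)+\bigl[\beta_N(\omega)-\beta(\omega)\bigr]+ce^{-R/c},\qquad v\in{\cal R}_{NR}.
\label{transfer}
\end{equation}
We always take $R=\lceil\log^2Q\rceil$, so that the last term is smaller than any power of $1/Q$.

For (iii), put $\tau=\sum_{i>N}\ell_i$. Cut the circle at $p_1,\dots,p_N$, at the multiples of $1/N$, and at no more than $N$ further points, so that each open arc carries kinks of total strength at most $\tau/N$. Use one tangent point in each of the at most $3N$ arcs. On each arc the slope of the convex function $\frac12u^2-V$ varies by at most $\tau/N$. The envelope therefore exceeds $V$ by at most $\tau/N^2=O(N^{-s-2})$. With $N=\lfloor Q/(3R)\rfloor$, Eq.~(\ref{transfer}) shows that every $\omega$ is $\gamma$-approximable for all $\gamma<s+2$. Equation~(\ref{dim}) gives the upper bound.

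For the lower bound, take $\omega=(0,\dots,0,\omega_D)$ with $\omega_D$ irrational. The loops $(1,1,k)$ with $k_D=0$ all sit at a corner, and their spans have rank $D-1$. The plateau of this $\omega$ thus contains a convex set of dimension $D-1$. This completes (iii).

For (iv), rescale $V$ and $\lambda$ so that $|V''|\le1$. It suffices to treat a fixed $g>0$ and $\omega\in[0,1]^D$. Let $X\subset[0,1)$ be the set of values modulo one of all the minimizing hull functions with gap at least $g$ at these $\omega$. We show that $X$ is covered by $O(R^c)$ intervals of length $ce^{-R/c}$. The idea of combining a polynomial count of patterns with exponential contraction is familiar from hyperbolic cantori \cite{mackay}.

Choose an integer $J$ such that $\lambda V''$ oscillates by at most $g/2$ on intervals of length $1/J$. After translating $f$, a point of $X$ is the value $u_0$ of a configuration $u_n=f(n\cdot\omega)$. Call the list of integers $\lfloor Ju_n\rfloor$, $|n|_\infty\le R$, its pattern. For $0\le j<J$, let $t_j=\min\{t:f(t)\ge j/J\}$, which lies in $(-1,1]$. For an integer $m$, we have $u_n\ge m+j/J$ exactly when $n\cdot\omega-t_j\ge m$. The pattern is thus determined by the position of $(\omega,t_0,\dots,t_{J-1})$ relative to $O(R^{D+1})$ hyperplanes in $\R^{D+J}$. So there are $O(R^{(D+1)(D+J)})$ patterns.

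By Eq.~(\ref{perc}), $f$ minimizes ${\cal P}_\omega$ among all hull functions. It satisfies the force balance equation for almost every $\theta$, and hence for every $\theta$ by right continuity. Thus ${\cal L}u+\lambda V'(u)=0$. If $u$ and $u'$ have the same pattern, their difference solves $({\cal L}+\lambda U)(u-u')=0$, where $U_n$ is the mean of $V''$ between $u_n$ and $u'_n$.

Let $\rho$ be the range of $K$, and let ${\cal H}$ be the restriction of ${\cal L}+\lambda U$ to the cube $|n|_\infty\le R-\rho$. By the choice of $J$ we have $g/2\le{\cal H}\le c_0$, where $c_0=2\kappa+\lambda$. On this cube, $u-u'$ is ${\cal H}^{-1}$ applied to a source of norm $O(R^{D/2})$ supported within distance $\rho$ of the boundary. In the series ${\cal H}^{-1}=c_0^{-1}\sum_m(1-{\cal H}/c_0)^m$, the terms with $m<R/\rho-2$ do not connect the source to the origin. Hence $|u_0-u'_0|\le ce^{-R/c}$, which gives the required cover of $X$.

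Take one tangent point in each covering interval. Then $N=O(R^c)$ and $V_N-V\le ce^{-R/c}$ on $X$. If $\omega$ has gap at least $g$, inserting its hull function into Eq.~(\ref{perc}) for $V_N$ gives $\beta_N(\omega)-\beta(\omega)\le ce^{-R/c}$. Since $NR\le Q$ for large $Q$, Eq.~(\ref{transfer}) shows that $\omega$ is $\gamma$-approximable for every $\gamma$. Letting $\gamma\to\infty$ in Eq.~(\ref{dim}), and taking a countable union over $g$, proves (iv).

As an example, let all critical points of $V$ be nondegenerate, as for the cosine. A nondecreasing minimizing hull function exists for every $\omega$: apply Helly's selection theorem to Eq.~(\ref{hull}) for approximants $V_N\to V$. Monotonicity gives $|u_{n+k}+u_{n-k}-2u_n|\le1$, so force balance gives $|V'(u_n)|\le\kappa/(2\lambda)$. The second variation of ${\cal P}_\omega$ along indicator functions gives $V''(u_n)\ge-\kappa/\lambda$. For large $\lambda$, all atoms are then close to minima of $V$, and every $\omega$ has a phonon gap. The staircase is therefore complete in every dimension. For the chain, a phonon gap is equivalent to uniform hyperbolicity \cite{amb}, so (iv) with $D=1$ contains the completeness theorem of Ref.~\cite{sx} for these models. That theorem also covers general twist maps, which we have not considered.

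To sum up, the piecewise parabolic FK model is solvable on lattices of any dimension, with couplings of any range and infinitely many sub-wells. Its staircase is complete for all summable kink strengths and almost all kink positions, and the mean plateau volumes are given by a convergent sum over cores. For couplings of finite range, completeness holds for all kink positions when the strengths decay fast enough, and for any $C^2$ potential wherever the ground states have a phonon gap. We have not shown that exceptional kink positions are absent when the strengths decay slowly, and we do not claim that the condition $s>2D$ is optimal.

\end{document}
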